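# Elliptic asymptotics of the matrix second Painlevé transcendent and the Calogero–Moser dynamics of its phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-$x$ behaviour of the generic $n\times n$ matrix solution of $U''=2U^3+xU+\alpha$ in the sectors between the rays $\arg x=\pi k/3$. The leading term is a Jacobi function of a matrix argument, with relative error $O(|x|^{-3/2})$. Its phase is determined by a Riemann–Hilbert problem on a once-punctured torus, whose monodromy is given explicitly by the Stokes matrices. As the direction of $x$ varies, the eigenvalues of the phase follow the non-autonomous elliptic Calogero–Moser system. For $n=2$ their difference is a sixth Painlevé transcendent. For $n=1$, $\alpha=0$ we recover the theorem of Its and Kapaev.

## 1. Introduction

Boutroux [6] discovered that the generic solution of $u''=2u^3+xu$ is asymptotically elliptic between the rays $\arg x=\pi k/3$. Joshi and Kruskal [14] determined the form of the phase shift. Novokshenov [21] and Kapaev [15] expressed it through the Stokes multipliers $s_k$, and Kapaev [16] allowed a constant term in the equation.

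Its and Kapaev [12] proved the result by the Deift–Zhou method [7], without a priori assumptions on $u$. Their theorem says that if $s_3\neq0$ and $1-s_1s_3\neq0$, then along the directions $\arg x\in(2\pi/3,\pi)$, away from the poles,
$$
u=-\frac{i\varkappa x^{1/2}}{\sqrt{1+\varkappa^2}}\,\mathrm{sn}\Big(\frac{2i}{3}\frac{x^{3/2}}{\sqrt{1+\varkappa^2}}-\frac{2iK}{\pi}\ln s_3+\frac{K'}{\pi}\ln(1-s_1s_3)+O(x^{-3/2})\Big).\tag{1.1}
$$
The scalar theory is developed further in [9], and in [11] for the tau function.

Much less is known about the matrix equation [3]
$$
U''=2U^3+xU+\alpha,\qquad U(x)\in\mathrm{Mat}_n(\mathbb C),\quad\alpha\in\mathbb C,\tag{1.2}
$$
which conserves the commutator $C=[U,U']$. Bertola, Cafasso and Rubtsov [5] showed that it contains Takasaki's $n$-particle Calogero–Painlevé system [23], and they described its noncommutative Stokes data. The asymptotic results known to us concern special solutions on the real line: those related to Tracy–Widom laws [13, 25], and Fredholm determinant solutions of a multi-time version [4, 8, 19]. Its and Prokhorov [13] list the asymptotics for general monodromy data as an open problem.

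In this paper we solve that problem inside the Boutroux sectors, for generic solutions of (1.2) and all $n$ and $\alpha$. The answer has a feature that is invisible for $n=1$. The phase in (1.1), measured in periods, is a linear function of the modular parameter $\tau$, so it describes a free particle. For $n\ge2$ there are $n$ phases, and they interact through the potential $\wp$.

Several ingredients are borrowed.

- The $g$-function and the plan of the asymptotic analysis come from [12].
- The passage from noncommutative Stokes data to a local system on the spectral curve is an instance of the spectral description in [10].
- Solving model problems by Szegő kernels goes back to [17].
- Matrix reductions of the type (2.7) below are studied in [1].
- The Calogero–Moser form of isomonodromic deformations on a torus is due to [18, 22]; see also [20].

What is new is the asymptotics itself, and the fact that these deformations govern the phase of (1.2).

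Section 2 sets up the Riemann–Hilbert (RH) problem and states the results. Section 3 studies the problem on the torus. Section 4 transforms the RH problem to a model problem, which is solved in Section 5. Section 6 constructs the local solutions, Section 7 estimates the error, and Section 8 extracts the asymptotics of $U$.

## 2. RH parametrization of the matrix Painlevé functions. Statement of the results

### 2.1. The RH problem

All $2\times2$ matrices below have $n\times n$ blocks, and $\sigma_2,\sigma_3$ are the Pauli matrices. It is convenient to start from
$$
Q''=2Q^3+xQ,\qquad Q=\begin{pmatrix}0&iq\\-ir&0\end{pmatrix}.\tag{2.1}
$$
This is the compatibility condition of
$$
\Psi_\lambda=\big\{-i(4\lambda^2+x+2Q^2)\sigma_3+4\lambda Q+2i\sigma_3Q'\big\}\Psi,\qquad\Psi_x=(Q-i\lambda\sigma_3)\Psi.\tag{2.2}
$$
The traceless matrix $\Lambda=[Q,Q']=\mathrm{diag}(\Lambda_1,\Lambda_2)$ is conserved.

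*Monodromy data* consist of a traceless block diagonal matrix $\Lambda$ and matrices $s_k$, $k\in\mathbb Z$, such that
$$
S_{2k-1}=\begin{pmatrix}1&0\\s_{2k-1}&1\end{pmatrix},\quad S_{2k}=\begin{pmatrix}1&s_{2k}\\0&1\end{pmatrix},\quad S_{k+6}=e^{-2\pi i\Lambda}S_ke^{2\pi i\Lambda},\quad S_1\cdots S_6=e^{2\pi i\Lambda}.\tag{2.3}
$$
Put $T_1=I$ and $T_{k+1}=T_kS_k$, and let $\gamma_k$ be the ray $\arg\lambda=(2k-1)\pi/6$. The RH problem asks for an entire function $\Psi(\lambda)$ such that, in the closed sector between $\gamma_{k-1}$ and $\gamma_k$,
$$
\Psi T_k=F\lambda^{\Lambda}e^{-\Omega\sigma_3},\qquad F\sim I+\sum_{j\ge1}F_j\lambda^{-j},\qquad\Omega=i\big(\tfrac43\lambda^3+x\lambda\big).\tag{2.4}
$$

We use the standard correspondence between (2.1) and (2.4); see [9], and [4, 5] for block systems. By Liouville's theorem, a solution of (2.4) is unique and satisfies (2.2), with $[Q,Q']=\Lambda$. If it exists for one $x$, it is meromorphic in $x\in\mathbb C$ by the analytic Fredholm theorem. The Riccati equations for the ratios of the blocks of $F$ give
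$$
F_{21}F_{11}^{-1}=\frac{r}{2\lambda}+O(\lambda^{-2}),\qquad F_{12}F_{22}^{-1}=\frac{q}{2\lambda}+\frac{iq'}{4\lambda^2}+O(\lambda^{-3}).\tag{2.5}
$$

Conversely, for any solution of (2.1) the same Riccati equations reduce the first system in (2.2) to block diagonal form, with coefficient $-\Omega_\lambda\sigma_3+\Lambda/\lambda+O(\lambda^{-2})$. Call a matrix *non-resonant* if no two of its eigenvalues differ by a nonzero integer. Then every solution with non-resonant $\Lambda_1,\Lambda_2$ comes from monodromy data, and these depend holomorphically on its initial values.

Equation (1.2) arises from (2.1) in two ways. Throughout we write
$$
b=1+s_4s_3,\qquad\tilde b=1+s_3s_4.
$$

**Case I: $\alpha=0$.** Take $q=r=U$. The symmetry $\lambda\to-\lambda$ of (2.2) shows that this reduction corresponds to
$$
\Lambda_1=\Lambda_2=C,\qquad s_{k+3}=-P^{-1}s_kP,\qquad P=e^{i\pi C}.\tag{2.6}
$$

**Case II: arbitrary $\alpha$.** Put $\nu=-\alpha-\frac12$ and $W(x)=-2^{1/3}U(-2^{1/3}x)$, so that $W''=2W^3-2xW+1+2\nu$. Define $q$ and $r$ by
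$$
q'=qW,\qquad 2rq=W'+W^2-x,\tag{2.7}
$$
with $q=I$ at the initial point. Then $(rq)'=Wrq+rqW+\nu$. It follows that (2.1) holds, with $\Lambda_1=\nu I$ and $\Lambda_2=C-\nu I$. Conversely, if $\Lambda_1=\nu I$ and $\det q\not\equiv0$, then $W=q^{-1}q'$ gives a solution of (1.2).

### 2.2. The Boutroux curve

We quote the following facts from [12, Sections 3–4]; see also [9]. For each $\varphi\in(2\pi/3,\pi)$ there are four distinct points $\pm z_1,\pm z_3$, depending smoothly on $\varphi$, such that all periods of $w\,dz$ are real, where
$$
w^2=(z^2-z_1^2)(z^2-z_3^2),\qquad z_1^2+z_3^2=-\tfrac12e^{i\varphi}.
$$
The Stokes graph $\mathrm{Im}\int_{z_1}^zw\,dz=0$ is a tree with these four vertices. Its finite edges are
$$
L_1=[z_3,z_1],\qquad L_2=[z_1,-z_1],\qquad L_3=[-z_1,-z_3].
$$
Its complement consists of six domains $D_2,\dots,D_7$, and $D_k$ contains the far part of $\gamma_k$. The triples of domains meeting at $z_3,z_1,-z_1,-z_3$ have indices $(5,6,7)$, $(5,7,2)$, $(2,4,5)$, $(2,3,4)$, respectively.

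Let $L_0$ be the infinite edge at $z_1$, and let $L=L_1\cup L_2\cup L_3$. The $+$ sides of $L_0,L_1,L_2,L_3$ are $D_7,D_5,D_5,D_4$, and the $-$ sides are $D_2,D_7,D_2,D_2$. Off $L\cup L_0$ we take $w\sim z^2$ and $\arg z\in(\pi/3,7\pi/3)$ at infinity. Put
$$
\xi(z)=\frac1\varpi\int_z^\infty\frac{dz}{w},\qquad\varpi=2\int_{z_1}^{z_3}\frac{dz}{w_-},\qquad\tau=2\xi(z_3).\tag{2.8}
$$

Let $\varkappa,K,K'$ be the Jacobi modulus and quarter periods with $iK'/K=2\tau$. These are the quantities in (1.1), and all Jacobi functions below have modulus $\varkappa$. The function $\tau(\varphi)$ is real analytic by the implicit function theorem. It is not constant, since $\varkappa$ tends to $1$ and $0$ at the ends of the interval [12].

For $\arg x=\varphi$ we set $t=|x|^{3/2}$, $\lambda=|x|^{1/2}z$, and
$$
\rho=\frac{|x|^{1/2}}{\varpi},\qquad\beta=4K\rho,\qquad\zeta=\frac{2i}{3}x\rho.\tag{2.9}
$$
We shall see that $\beta^2=x/(1+\varkappa^2)$. Once a branch of $\log\xi$ is chosen, the power $\rho^C$ is defined by $\log\rho=\lim_{z\to\infty}(\log\lambda+\log\xi)$.

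### 2.3. The problem on the torus

Let $\mathrm{Im}\,\tau>0$ be arbitrary, and let $\mathrm{tr}\,C=0$. Let $M_1,M_2$ be invertible matrices with
$$
M_1M_2=M_2M_1e^{2\pi iC}.\tag{2.10}
$$
Take a fundamental quadrilateral for $\mathbb Z+\tau\mathbb Z$ containing $0$, with opposite sides differing by $1$ and $\tau$. Slit it from $0$ to its upper right vertex. The sides may be curved, since any two such configurations are isotopic.

The *torus problem* is to find a constant matrix $\Theta$ and a function $Y=H(\xi)\xi^{-C}$, with $H$ holomorphic and invertible on the closed quadrilateral and $H(0)=I$, such that
$$
Y(\xi+1)=Y(\xi)M_1,\qquad Y(\xi+\tau)=e^{2\pi i\Theta}Y(\xi)M_2\tag{2.11}
$$
on the left and bottom sides, respectively. Relation (2.10) is the consistency condition at the vertices.

We call $\tau$ *regular* if this problem is solvable. The symbol $\Theta(\tau)$ denotes any local holomorphic branch of the solution (Theorem 2.3), and $\theta_1,\dots,\theta_n$ denote its eigenvalues.

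### 2.4. Main theorems

**Theorem 2.1.** *In Case I, let $s_3$ and $b$ be invertible. Then*
$$
M_1=1+s_4s_3,\qquad M_2=s_3^{-1}e^{i\pi C}\tag{2.12}
$$
*satisfy (2.10). Let $\mathcal I\subset(2\pi/3,\pi)$ be a closed interval on which $\tau(\varphi)$ is regular, and let $\varepsilon>0$. Consider those $x$ with $\arg x\in\mathcal I$ for which every $\zeta+\theta_j$ is at distance at least $\varepsilon$ from $\frac\tau2+\frac12\mathbb Z+\tau\mathbb Z$. For all large such $x$ the RH problem is solvable, and uniformly*
$$
U(x)=-i\varkappa\beta\,\rho^{C}\Big[\mathrm{sn}\Big(\frac{2i}{3}\beta x+4K\Theta(\tau)\Big)+O(|x|^{-3/2})\Big]\rho^{-C}.\tag{2.13}
$$

For $n=1$ we have $C=0$ and $Y=M_1^\xi$, so $2\pi i\Theta=\tau\ln(1-s_1s_3)+\ln s_3$. Then (2.13) is exactly (1.1).

**Theorem 2.2.** *In Case II, let $s_3$, $s_6$ and $b$ be invertible. Then*
$$
M_1=e^{-i\pi\nu}(1+s_3s_4)^{-1},\qquad M_2=-e^{2\pi i\nu}s_3s_6\tag{2.14}
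$$
*satisfy (2.10). Let $2\tau(\varphi)$ be regular on a closed interval $\mathcal I\subset(2\pi/3,\pi)$, and let $\varepsilon>0$. Consider those $x$ with $\arg x\in\mathcal I$ for which every $2\zeta-\theta_j(2\tau)$ is at distance at least $\varepsilon$ from $\mathbb Z+\tau\mathbb Z$. For all large such $x$ the RH problem is solvable, $q$ is invertible, and uniformly*
$$
U(-2^{1/3}x)=-\frac{i\beta}{2^{1/3}}\,\rho^{C}\Big[\frac{\mathrm{cn}\,\mathrm{dn}}{\mathrm{sn}}\Big(\frac{2i}{3}\beta x-2K\Theta(2\tau)\Big)+O(|x|^{-3/2})\Big]\rho^{-C}.\tag{2.15}
$$

The next theorem describes the phase. In it, $\wp$ and $\mathcal E=\vartheta_1'/\vartheta_1$ refer to the lattice $\mathbb Z+\tau\mathbb Z$.

**Theorem 2.3.**

(a) *The regular set is either empty or the complement of a discrete subset of the upper half-plane. Near each regular point, $\Theta$ and $Y$ can be chosen holomorphic in $\tau$. If $n\le2$ and $C$ is non-resonant, every $\tau$ is regular.*

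(b) *Where the $\theta_j$ are distinct modulo the lattice, write $\Theta=G^{-1}\mathrm{diag}(\theta_j)G$ and $\mathcal S=GCG^{-1}$. Then $\mathcal S_{jj}=0$, and $G$ can be normalized so that*
$$
(2\pi i)^2\frac{d^2\theta_j}{d\tau^2}=\sum_{k\ne j}\mathcal S_{jk}\mathcal S_{kj}\,\wp'(\theta_j-\theta_k),\qquad2\pi i\frac{dG}{d\tau}=RG,\tag{2.16}
$$
*where $R_{jj}=0$ and $R_{jk}=-\mathcal S_{jk}\mathcal E'(\theta_j-\theta_k)$.*

(c) *In either case, and for every $\alpha$ in Case II, all initial values $(\theta_j,d\theta_j/d\tau,\mathcal S)$ with distinct $\theta_j$ and non-resonant $\mathcal S$ of zero diagonal occur for some solution of (1.2).*

(d) *There is an open dense set of initial data for (1.2) on which the invertibility conditions hold, the regular set is not empty, and the $\theta_j$ are distinct for some $\tau$. The same is true within the set $\mathrm{rank}(C+m)=1$, for each $m$ with $mn\notin\mathbb Z$.*

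Thus, for a generic solution, at most finitely many directions in a closed subsector are excluded. For $n=2$ with non-resonant $C$, none is excluded.

If $\mathrm{rank}(C+m)=1$, the eigenvalues $u_j$ of $U$ solve the Calogero–Painlevé system [5]
$$
u_j''=2u_j^3+xu_j+\alpha-2m^2\sum_{k\ne j}(u_j-u_k)^{-3}.\tag{2.17}
$$

**Corollary 2.1.** *Let $\mathrm{rank}(C+m)=1$, and let the $\theta_j$ be distinct modulo the lattice on $\mathcal I$. Under the hypotheses of Theorem 2.1, after a suitable numbering,*
$$
u_j=-i\varkappa\beta\Big[\mathrm{sn}\Big(\frac{2i}3\beta x+4K\theta_j(\tau)\Big)+O(|x|^{-3/2})\Big].
$$
*Under those of Theorem 2.2, the $u_j$ are given in the same way by (2.15). In both cases*
$$
(2\pi i)^2\frac{d^2\theta_j}{d\tau^2}=m^2\sum_{k\ne j}\wp'(\theta_j-\theta_k).\tag{2.18}
$$
*For $n=2$, the function $\theta=(\theta_1-\theta_2)/2$ solves $(2\pi i)^2\theta''=m^2\wp'(2\theta)$. This is the sixth Painlevé equation in Manin's form [20], with all four parameters equal to $m^2/8$.*

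*Proof.* The matrix in brackets in (2.13) or (2.15) is an $O(|x|^{-3/2})$ perturbation of one diagonalized by $G$, and $G^{\pm1}$ are bounded. This gives the eigenvalues. Since $\mathcal S+m$ has rank one and diagonal entries $m$, we have $\mathcal S_{jk}\mathcal S_{kj}=m^2$. Finally, $8\wp'(2\theta)$ is the sum of $\wp'$ over the four half-period shifts of $\theta$. ∎

The other sectors follow from the symmetries $U\to e^{2\pi i/3}U(e^{2\pi i/3}x)$ and $U\to\overline{U(\bar x)}$. In Case I, the substitutions $\lambda\to e^{2\pi i/3}\lambda$ and $\lambda\to e^{i\pi}\bar\lambda$ in (2.4) give
$$
\begin{aligned}
U(x|C,s_j)&=e^{2\pi i/3}\,e^{2\pi iC/3}\,U(e^{2\pi i/3}x|C,s_{j+2})\,e^{-2\pi iC/3},\\
U(x|\bar C,\bar s_{4-j})&=e^{i\pi\bar C}\,\overline{U(\bar x|C,s_j)}\,e^{-i\pi\bar C}.
\end{aligned}
$$
Together with (2.3) and (2.12), these are the connection formulae between the six sectors.

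**Remark 2.1.** We make no claim on the rays $\arg x=\pi k/3$, in non-regular directions, or when the invertibility conditions fail. Theorems 2.1 and 2.2 allow resonant $C$, provided $U$ is given by (2.4).

## 3. The monodromy data and the problem on the torus

### 3.1. The commutation relation

Write $T_k=(e_{k-1},e_k)$ for odd $k$ and $T_k=(e_k,e_{k-1})$ for even $k$. Let $V_k\subset\mathbb C^{2n}$ be the column space of the $2n\times n$ matrix $e_k$. Then $V_{k+6}=V_k$, and
$$
e_{k+1}=e_{k-1}+e_ks_k,\qquad e_5=e_2s_4+e_3\tilde b,\qquad e_2=e_4b-e_5s_3.\tag{3.1}
$$
Hence $s_3,s_6,b$ are invertible exactly when the pairs $(V_2,V_4)$, $(V_5,V_7)$, $(V_2,V_5)$ are complementary. In that case $\tilde b=s_3bs_3^{-1}$.

**Lemma 3.1.** *In each case, the matrices (2.12) or (2.14) satisfy (2.10). Every solution of (2.10) with $\mathrm{tr}\,C=0$ is obtained in this way from some monodromy data.*

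*Proof.* *Case I.* Put $\iota=S_3S_4S_5P^{-1}\sigma_2$. By (2.6), the cyclic relation says that $\iota^2=I$. Equality of the first block columns of $\iota$ and $\iota^{-1}$ reads
$$
\tilde b=PbP,\qquad s_4P^{-1}=P(s_3+s_5b).
$$
The first equation is (2.10).

Conversely, (2.12) determines $s_3$ and $s_4$, and the second equation determines $s_5$. Then $\iota^2=I$ on the span of the first $n$ basis vectors, hence also on its image under $\iota$. These two subspaces are complementary, because $\tilde b$ is invertible.

*Case II.* The cyclic relation says that $e_8=e_2e^{2\pi i\Lambda_1}$ and $e_9=e_3e^{2\pi i\Lambda_2}$. By (3.1),
$$
e_6=e_2b^{-1}+e_5y,\qquad e_7=e_2b^{-1}s_6+e_5(1+ys_6),\qquad y=s_5+s_3b^{-1}.
$$
Given the condition on $e_8$, the condition on $e_9$ can be met by a choice of $s_8$ exactly when $\tilde b(1+ys_6)=e^{2\pi i\Lambda_2}$. This determines $s_5$.

The condition on $e_8$ can be met by a choice of $s_7$ exactly when $e_2e^{2\pi i\Lambda_1}\equiv e_6$ modulo $V_7$. Since $e_5\equiv-e_6s_6$ modulo $V_7$, this is
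$$
s_6\tilde b^{-1}e^{2\pi i\Lambda_2}s_6^{-1}b\,e^{2\pi i\Lambda_1}=1.
$$
For $\Lambda_1=\nu I$ it becomes $e^{2\pi iC}=\tilde b(s_3s_6)^{-1}\tilde b^{-1}s_3s_6$, which is (2.10). For the converse, take $s_3=1$ and find $s_4,s_6$ from (2.14). ∎

### 3.2. Proof of Theorem 2.3

We use the Kronecker function
$$
\chi(\xi,a)=\frac{\vartheta_1'(0)\vartheta_1(\xi+a)}{\vartheta_1(\xi)\vartheta_1(a)}=\frac1\xi+\mathcal E(a)+O(\xi).\tag{3.2}
$$
It is $1$-periodic in $\xi$ and has residue $1$ at $a=0$. It also satisfies
$$
\chi(\xi+\tau,a)=e^{-2\pi ia}\chi(\xi,a),\qquad\chi(\xi,a)\chi(\xi,-a)=\wp(\xi)-\wp(a).
$$

**(a)** Consider row vectors $y(\xi)$ with $y\xi^C$ holomorphic, $y(\xi+1)=yM_1$ and $y(\xi+\tau)=e^{-2\pi ia}yM_2$. They are the sections of a vector bundle $\mathcal V_{\tau,a}$ on the torus. These bundles form a holomorphic family. Differentiation in $\xi$ is a connection with one simple pole, of residue $-C$, so the degree is $\mathrm{tr}\,C=0$.

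By Atiyah's classification [2], a bundle of degree zero is semistable exactly when it can be given by constant multipliers $1$ and $e^{-2\pi i\Theta}$. The eigenvalues of $\Theta$ may be any representatives of their classes modulo the lattice. So $\tau$ is regular exactly when $\mathcal V_{\tau,0}$ is semistable.

For regular $\tau$, the bundle $\mathcal V_{\tau,a}$ has nonzero sections only when some $a+\theta_j$ is a lattice point. For non-regular $\tau$, it has a subbundle of positive degree, and hence sections for every $a$. For fixed $a$, the set of $\tau$ with $H^0(\mathcal V_{\tau,a})\ne0$ is analytic. This proves the first claim.

Let $\tau_0$ be regular. Choose $\Theta(\tau_0)$ so that no two eigenvalues differ by a nonzero lattice vector, and draw small circles around the points $-\theta_j(\tau_0)$. For $a$ on these circles and $\tau$ near $\tau_0$, both cohomology groups of $\mathcal V_{\tau,a}$ vanish. So there is a unique matrix $\Xi=\xi^{-1}(I+O(\xi))\xi^{-C}$ whose rows are sections with a simple pole at $0$. By Grauert's base change theorem, it is holomorphic in $(a,\tau)$.

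For such $\tau$, the points $-\theta_j(\tau)$ can be chosen inside the circles, and then $\Xi=\chi(\xi,a+\Theta)Y$. Therefore
$$
Y=\frac1{2\pi i}\oint\Xi\,da,\qquad\Theta Y=-\frac1{2\pi i}\oint a\,\Xi\,da
$$
are holomorphic in $\tau$. The same argument gives holomorphic dependence on $C,M_1,M_2$.

For $n=1$, regularity is automatic. Let $n=2$, and suppose that $\ell\subset\mathcal V_{\tau,0}$ is a line subbundle of degree $d\ge1$. The connection induces a map from $\ell$ to $\mathcal V_{\tau,0}/\ell$ with at most one simple pole. It vanishes, because $1-d<d$. So $\ell$ is invariant, and $d$ is an eigenvalue of $C$. Then $C$ has eigenvalues $\pm d$ and is resonant.

**(b)** Put $\tilde Y=GY$, $\mathcal L=\tilde Y_\xi\tilde Y^{-1}$ and $\mathcal M=\tilde Y_\tau\tilde Y^{-1}$, and let $\hat\theta=\mathrm{diag}(\theta_j)$. Both $\mathcal L$ and $\mathcal M$ are $1$-periodic. The first has residue $-\mathcal S$ at $0$, and the second is holomorphic there. By (2.11),
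$$
\mathcal L(\xi+\tau)=e^{2\pi i\hat\theta}\mathcal Le^{-2\pi i\hat\theta},\qquad(\mathcal L+\mathcal M)(\xi+\tau)=2\pi i\,\hat\theta'+e^{2\pi i\hat\theta}\mathcal Me^{-2\pi i\hat\theta}.
$$

An elliptic function cannot have a single simple pole, so $\mathcal S_{jj}=0$ and $\mathcal L_{jj}$ is constant. Then $\mathcal M_{jj}$ is entire, $1$-periodic and has a constant increment under $\xi\to\xi+\tau$. So it is constant, and we make it zero by rescaling the rows of $G$. The off-diagonal entries are fixed by their poles and multipliers:
$$
\mathcal L_{jj}=2\pi i\theta_j',\qquad\mathcal L_{jk}=-\mathcal S_{jk}\chi(\xi,\theta_k-\theta_j),\qquad\mathcal M_{jk}=-\frac{\mathcal S_{jk}}{2\pi i}\,\partial_a\chi(\xi,\theta_k-\theta_j).\tag{3.3}
$$

Differentiating $\chi(\xi,a)\chi(\xi,-a)=\wp(\xi)-\wp(a)$ in $a$ gives
$$
\chi(\xi,a)(\partial_a\chi)(\xi,-a)-(\partial_a\chi)(\xi,a)\chi(\xi,-a)=\wp'(a).
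$$
With this identity, the diagonal of $\mathcal L_\tau-\mathcal M_\xi+[\mathcal L,\mathcal M]=0$ is the first equation in (2.16). The second is $\mathcal M(0)=G'G^{-1}$.

**(c)** Define $\mathcal L$ from the initial values by (3.3), and put $C=\mathcal S$. By non-resonance, $Y_\xi=\mathcal LY$ has a solution $H\xi^{-C}$ with $H(0)=I$. It satisfies (2.11) with $\Theta=\hat\theta$ and some $M_1,M_2$, which must obey (2.10). Lemma 3.1 gives monodromy data. Theorem 2.1 or 2.2, whose proof does not use (c) or (d), then gives the solution $U$.

**(d)** The initial data with non-resonant $C$ form a connected manifold. So do those with $\mathrm{rank}(C+m)=1$, by the irreducibility of the Calogero–Moser space [24].

Fix $\tau_0$ and $a$. Require in turn that the invertibility conditions hold, that $H^0(\mathcal V_{\tau_0,a})=0$, and that the $\theta_j(\tau_0)$ be distinct. Each requirement removes an analytic subset, so one example suffices. Part (c) provides it, for suitable $a$, with $\mathcal S=0$ or with $\mathcal S_{jk}=m(1-\delta_{jk})$. If the example has a pole at the initial point, we argue at a nearby point and transport the conclusion by the flow, which is locally biholomorphic. ∎

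## 4. The function $g(z)$ and the transformation of the RH problem

### 4.1. The function $g(z)$

Let $g$ be the odd primitive of $4iw$ off $L$. Then $tg=\Omega+O(t/z)$ at infinity. Take $w^{1/2}\sim z$. For certain constants $A,B$, the boundary values satisfy
$$
\begin{array}{llll}
L_1:&\xi_++\xi_-=\tau,&g_++g_-=B,&w_+^{-1/2}=iw_-^{-1/2},\\
L_2:&\xi_+-\xi_-=-1,&g_+-g_-=-A,&w_+^{-1/2}=-w_-^{-1/2},\\
L_3:&\xi_++\xi_-=-\tau,&g_++g_-=-B,&w_+^{-1/2}=-iw_-^{-1/2}.
\end{array}\tag{4.1}
$$
The numbers $A$ and $2B$ are periods of $4iw\,dz$, so $A$ and $B$ are purely imaginary. Hence $\mathrm{Re}\,g=0$ on the tree, and $(-1)^k\,\mathrm{Re}\,g>0$ in $D_k$.

The Abel map $\xi$ sends the complement of $L$ in the sphere onto a quadrilateral $\Pi=-\Pi$ with vertices $\pm\frac12\pm\frac\tau2$. It sends $L_0$ onto a slit from $0$ to $c=(1+\tau)/2$. As a function of $\xi$, $g$ extends to an odd meromorphic function with
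$$
g(\xi+1)=g(\xi)+A,\qquad g(\xi+\tau)=g(\xi)+B.
$$
Integrating $g\,d\xi$ over $\partial\Pi$, and using $1/w=z^{-2}-\frac14e^{i\varphi}z^{-4}+\cdots$, we get
$$
\frac{t(A\tau-B)}{2\pi i}=t\,\mathop{\rm Res}_{\xi=0}g\,d\xi=\frac{2i\,te^{i\varphi}}{3\varpi}=\zeta.\tag{4.2}
$$

Similarly, $z(\xi)$ has period $1$ and changes sign under $\xi\to\xi+\tau$. Comparing poles gives $z=\frac{2K}{\varpi}\frac{\mathrm{cn\,dn}}{\mathrm{sn}}(2K\xi)$. On the other hand, (2.8) gives $z=(\varpi\xi)^{-1}-\frac1{12}e^{i\varphi}\varpi\xi+\cdots$. Comparing the linear terms, we obtain $16K^2(1+\varkappa^2)=e^{i\varphi}\varpi^2$, that is, $\beta^2=x/(1+\varkappa^2)$.

### 4.2. The transformation

From each vertex, draw the three *descent lines*, on which $\mathrm{Im}\,g$ is constant. Since $g$ maps $D_k$ conformally onto a half-plane, these lines cut $D_k$ into regions, one for each edge of $\partial D_k$.

Let $\mathcal R\subset D_k$ be the region whose edge separates $D_k$ from $D_l$. By Section 3.1, $V_k$ and $V_l$ are complementary. So there is a unique basis $e'$ of $V_l$ with $e'\equiv e_{k+1}\equiv e_{k-1}$ modulo $V_k$. Put
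$$
T_{\mathcal R}=(e_k,e')\quad(k\text{ even}),\qquad T_{\mathcal R}=(e',e_k)\quad(k\text{ odd}).
$$
The matrices $T_{\mathcal R}$ inside one $D_k$ differ from $T_k$ by unipotent block triangular factors. In particular, $\det T_{\mathcal R}=1$.

Across an edge, $\Psi T_{\mathcal R}$ has the jump $J=T_-^{-1}T_+$. On the infinite edges $J=I$, except that $J_0=e^{2\pi i\Lambda}$ on $L_0$. On the finite edges, (3.1) gives
$$
\begin{array}{llll}
L_1:&T_-=(-e_5s_6^{-1},e_7),&T_+=(e_7s_6^{-1},e_5),&J_1=\begin{pmatrix}0&-s_6\\s_6^{-1}&0\end{pmatrix},\\
L_2:&T_-=(e_2,e_5\tilde b^{-1}),&T_+=(e_2b^{-1},e_5),&J_2=\begin{pmatrix}b^{-1}&0\\0&\tilde b\end{pmatrix},\\
L_3:&T_-=(e_2,e_4s_3^{-1}),&T_+=(e_4,-e_2s_3^{-1}),&J_3=\begin{pmatrix}0&-s_3^{-1}\\s_3&0\end{pmatrix}.
\end{array}
$$

Discarding the jumps on the descent lines leads to the **model problem**. It asks for a function $\Psi^{o}=Ne^{-tg\sigma_3}$, holomorphic off $L\cup L_0$, such that:

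1. $\Psi^o_+=\Psi^o_-J_j$ on $L_j$, for $j=0,1,2,3$;
2. $Nz^{-\Lambda}=I+O(1/z)$ at infinity;
3. $N=O(|z-p|^{-1/4})$ at each vertex $p$.

## 5. Solution of the model problem

Choose $\mu_1,\mu_2\in[0,1)$ with $e^{2\pi i\mu_1}=e^{tA}$ and $e^{2\pi i\mu_2}=e^{tB}$, and put $\zeta_0=\mu_1\tau-\mu_2$. By (4.2), $\zeta_0\equiv\zeta$ modulo $\mathbb Z+\tau\mathbb Z$. The block columns of $\Psi^o$ are denoted by $\Psi_1^o,\Psi_2^o$. We write $\varpi^{-C}=|x|^{-C/2}\rho^C$.

### 5.1. Case I

Let $(\Theta,Y)$ solve the torus problem on $\Pi$ with the data (2.12), and let $a=\zeta_0+\Theta+\tau/2$. Define
$$
\Phi(\xi)=\frac{\varpi^{-C}}{2\varpi}\,e^{-tg+(2\mu_1+1)\pi i\xi}\begin{pmatrix}\chi(\xi,a)+\chi(\xi,a+\frac12)\\ i\chi(\xi,a+\frac12)-i\chi(\xi,a)\end{pmatrix}Y(\xi).\tag{5.1}
$$
The hypothesis of Theorem 2.1 keeps the spectra of $a$ and $a+\frac12$ away from the lattice. The multipliers of $g$, $\chi$ and $Y$ give
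$$
\Phi(\xi+1)=-\Phi(\xi)M_1,\qquad\Phi(\xi+\tau)=-\sigma_2\Phi(\xi)M_2.\tag{5.2}
$$
Set
$$
\Psi^o=w^{-1/2}\big(\Phi(\xi),\ i\sigma_2\Phi(-\xi)P^{\mp1}\big),
$$
with $P^{-1}$ in $D_2\cup D_3\cup D_4$ and $P$ in $D_5\cup D_6\cup D_7$.

The function $\Phi$ gains the factor $P^2$ across the slit. So $\Psi^o$ has the jump $J_0$ on $L_0$ and no jump on $-L_0$. From (4.1) and (5.2),
$$
\begin{array}{lll}
L_1:&\Psi^o_{1+}=-\Psi^o_{2-}P^{-1}M_2,&\Psi^o_{2+}=\Psi^o_{1-}M_2^{-1}P,\\
L_2:&\Psi^o_{1+}=\Psi^o_{1-}M_1^{-1},&\Psi^o_{2+}=\Psi^o_{2-}PM_1P,\\
L_3:&\Psi^o_{1+}=\Psi^o_{2-}PM_2^{-1},&\Psi^o_{2+}=-\Psi^o_{1-}M_2P^{-1}.
\end{array}
$$
These are the jumps $J_1,J_2,J_3$, because $M_2^{-1}P=-s_6$, $PM_1P=\tilde b$ and $PM_2^{-1}=s_3$.

Condition 2 follows from $\xi\sim1/(\varpi z)$ and $Y\sim\varpi^Cz^C$. Condition 3 is clear from the factor $w^{-1/2}$.

### 5.2. Case II

Here $\chi$ and $Y$ refer to the lattice $\mathbb Z+2\tau\mathbb Z$, and the quadrilateral is $\Pi\cup(\Pi-\tau)$. Besides the slit from $0$ to $c$, we make a slit from $-\tau$ to $-\tau-c$.

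In the doubly slit domain, $\log\mathrm{sn}(2K\xi)$ is single valued. Its increments $\Delta_1,\Delta_2$ between opposite sides are purely imaginary. Integrating it over the boundary gives $2\tau\Delta_1-\Delta_2=4\pi ic$. Hence $\Delta_1=\pi i$ and $\Delta_2=-2\pi i$.

Let $(\Theta,Y)$ solve the torus problem with the data (2.14), and let $a=\Theta-2\zeta_0-\tau$. With constant matrices $c_1,c_2$, define
$$
\Phi(\xi)=e^{tg-(2\mu_1+1)\pi i\xi}\,\mathrm{sn}^\nu(2K\xi)\begin{pmatrix}c_1\chi(\xi+\tau,a)\\c_2\chi(\xi,a)\end{pmatrix}Y(\xi).\tag{5.3}
$$
Then
$$
\Phi(\xi+1)=-\Phi(\xi)\tilde b^{-1},\qquad\Phi(\xi+2\tau)=-\Phi(\xi)s_3s_6.
$$
By (4.1), the function
$$
\Psi^o=w^{-1/2}\big(i\Phi(-\tau-\xi)s_3,\ \Phi(\xi)\big)
$$
has the jumps $J_1,J_2,J_3$.

Up to meromorphic left factors, $\Phi$ behaves like $\xi^{\nu-C}$ at $0$ and like $(\xi+\tau)^{-\nu}$ at $-\tau$. This gives the jump $J_0$. Condition 2 holds when $c_1$ and $c_2$ are suitable scalar multiples of $(Y(-\tau)s_3)^{-1}$ and $\varpi^{-C}$, respectively.

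### 5.3. Bounds

In both cases, $N$ depends on $x$ only through $(\varphi,\mu_1,\mu_2)$. Cover $\mathcal I$ by finitely many intervals, each carrying a holomorphic branch of $(\Theta,Y)$. Under the hypotheses of the theorems, the parameters then range over compact sets on which (5.1) and (5.3) are continuous.

So $N$ is uniformly bounded on bounded sets away from the vertices, and $Nz^{-\Lambda}$ is holomorphic and uniformly bounded near infinity. The matrices $c_j^{\pm1}$ are also uniformly bounded.

## 6. Local solutions at the vertices

Put $\Psi^{a}=\Psi^oT_{\mathcal R}^{-1}$ in each region $\mathcal R$. This function has no jumps on the tree.

Consider a descent line in $D_k$ between regions $\mathcal R,\mathcal R'$ adjacent to $D_l,D_{l'}$. Across it, $\Psi^a$ is multiplied on the right by $T_{\mathcal R}T_{\mathcal R'}^{-1}$. This is the unique linear map that is the identity on $V_k$ and on $\mathbb C^{2n}/V_k$ and sends $V_{l'}$ to $V_l$. The jump therefore depends only on three subspaces, which is why scalar Airy functions suffice.

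Let $p$ be a vertex, and let $\omega=e^{2\pi i/3}$. Choose a conformal coordinate $\eta$ near $p$ with $\frac23\eta^{3/2}=\pm t(g-g(p))$, so that the three domains at $p$ become the sectors $|\arg(\omega^m\eta)|<\pi/3$, $m=0,1,2$.

The three corresponding subspaces are pairwise complementary. Hence they have bases $v_0,v_1,v_2$ with $v_0+v_1+v_2=0$. The functions $y_m=\omega^m\mathrm{Ai}(\omega^m\eta)$ also sum to zero. So
$$
\mathcal A(\eta)\,v_m=\begin{pmatrix}y_mI\\y_m'I\end{pmatrix},\qquad m=0,1,2,
$$
defines an entire matrix function with constant nonzero determinant.

In the two regions adjacent to the edge between sectors $m$ and $m'$, define $\mathcal A^{as}$ by its values on $v_m$ and $v_{m'}$, replacing the Airy functions and their derivatives by their leading asymptotic terms. This uses the asymptotics of $y_m$ only for $|\arg(\omega^m\eta)|\le2\pi/3$, where it is uniform.

Across the descent line $\eta>0$, the leading term of $y_0$ is continuous, while those of $y_1$ and $y_2$ are negatives of each other. So the jump of $\mathcal A^{as}$ is the map $v_0\mapsto v_0$, $v_2\mapsto-v_1=v_2+v_0$, which is also the jump of $\Psi^a$. The other two lines are treated in the same way.

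Consequently $E_p=\Psi^a(\mathcal A^{as})^{-1}$ is single valued near $p$. It is $O(|z-p|^{-1/2})$, hence holomorphic. Since $\det\mathcal A^{as}$ is constant, $\det\Psi^a$ is entire. It tends to $1$, so $\det N\equiv1$. The bounds of Section 5.3 thus hold for the inverse matrices as well.

Now take a circle $|z-p|=\delta$, with $\delta$ small and fixed. In a region $\mathcal R$, order $v=(v_m,v_{m'})$ so that $T_{\mathcal R}^{-1}v$ is block diagonal, and put $h=t(g-g(p))$. The Airy asymptotics gives
$$
(\mathcal A^{as}v)^{-1}\mathcal Av=e^{h\sigma_3}\big(I+O(t^{-1})\big)e^{-h\sigma_3}.
$$
Since $|e^{tg(p)}|=1$, the matrix $\Psi^ave^{h\sigma_3}$ and its inverse are bounded. Therefore
$$
E_p\mathcal A\,(\Psi^a)^{-1}=I+O(t^{-1}),\qquad|z-p|=\delta.\tag{6.1}
$$

## 7. Asymptotic solution of the RH problem

Let $\Psi^*=E_p\mathcal A$ in the four discs, and $\Psi^*=\Psi^a$ outside them. We seek $\Psi$ in the form $|x|^{\Lambda/2}Z\Psi^*$, with $Z\to I$ at infinity.

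The jump contour $\Sigma$ of $Z$ consists of the four circles and the twelve descent lines outside them. On the circles, the jump matrix $J_Z$ is $I+O(t^{-1})$ by (6.1).

On a descent line in $D_k$, it is the conjugate by $Ne^{-tg\sigma_3}$ of a constant unipotent matrix. This matrix is upper triangular for even $k$ and lower triangular for odd $k$. Since $(-1)^k\mathrm{Re}\,g>0$, there is a fixed $d$ such that
$$
J_Z-I=O\big((1+|z|)^de^{-2t|\mathrm{Re}\,g|}\big).
$$
On these lines, $|\mathrm{Re}\,g|$ is bounded below by a positive multiple of $1+|z|^3$. Hence $z^j(J_Z-I)=O(t^{-1})$ in $L^1\cap L^\infty(\Sigma)$ for each $j\ge0$.

The contours $\Sigma$ are Carleson curves, uniformly for $\varphi\in\mathcal I$. So the Cauchy operators $\mathcal C_-$ are uniformly bounded on $L^2(\Sigma)$. For large $t$, the equation $Z_-=I+\mathcal C_-[Z_-(J_Z-I)]$ is solved by iteration, and $\|Z_--I\|_{L^2}=O(t^{-1})$. Thus
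$$
Z\sim I+\sum_{j\ge1}Z_jz^{-j},\qquad Z_j=-\frac1{2\pi i}\int_\Sigma Z_-(J_Z-I)z^{j-1}dz=O(t^{-1}).
$$
The expansion holds up to $\Sigma$, because the jumps are analytic and the lines can be shifted.

The resulting function $\Psi$ is entire. In the sector between $\gamma_{k-1}$ and $\gamma_k$ and for large $z$, we have $T_{\mathcal R}=T_k$ except near the boundary rays. There the two matrices differ by a triangular factor whose contribution is exponentially small. So $\Psi$ solves (2.4), and
$$
\hat F:=|x|^{-\Lambda/2}F|x|^{\Lambda/2}\sim Z\cdot Nz^{-\Lambda}\cdot e^{(\Omega-tg)\sigma_3}.
$$
Block diagonal right factors cancel in the ratios (2.5). We have proved the following.

**Proposition 7.1.** *Under the hypotheses of Theorem 2.1 or 2.2, the RH problem is solvable for large $|x|$. The coefficients of $z^{-1}$ and $z^{-2}$ in $\hat F_{21}\hat F_{11}^{-1}$ and $\hat F_{12}\hat F_{22}^{-1}$ differ by $O(t^{-1})$ from those in $N_{21}N_{11}^{-1}$ and $N_{12}N_{22}^{-1}$, respectively.*

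## 8. Asymptotics of the matrix Painlevé function

**Proof of Theorem 2.1.** By (5.1) and (3.2),
$$
N_{21}N_{11}^{-1}=\frac{i}{2\varpi z}\,\varpi^{-C}\big[\mathcal E(a+\tfrac12)-\mathcal E(a)\big]\varpi^{C}+O(z^{-2}).
$$
Proposition 7.1 and (2.5) give
$$
\rho^{-C}U\rho^C=i\rho\big[\mathcal E(a+\tfrac12)-\mathcal E(a)+O(t^{-1})\big].
$$
We have
$$
\mathcal E\big(v+\tfrac{1+\tau}2\big)-\mathcal E\big(v+\tfrac\tau2\big)=-4K\varkappa\,\mathrm{sn}(4Kv).
$$
Indeed, both sides have period $\tau$, change sign under $v\to v+\frac12$, and have the same simple poles, with residue $-1$ at $\tau/2$.

Take $v=\zeta_0+\Theta$. We may replace $\zeta_0$ by $\zeta$, and $4K\zeta=\frac{2i}3\beta x$. This gives (2.13). ∎

**Proof of Theorem 2.2.** Now $\mathcal E$ refers to the lattice $\mathbb Z+2\tau\mathbb Z$. By (5.3) and $\xi=1/(\varpi z)+O(z^{-3})$,
$$
N_{12}N_{22}^{-1}=\frac{c_1\chi(\tau,a)}{\varpi z}\Big[I+\frac{\mathcal E(a+\tau)-\mathcal E(\tau)-\mathcal E(a)}{\varpi z}+O(z^{-2})\Big]c_2^{-1}.
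$$
The hypothesis keeps the spectra of $a$ and $a+\tau$ away from this lattice, so $\chi(\tau,a)$ has a bounded inverse. By Proposition 7.1 and (2.5), $q$ is invertible and
$$
\rho^{-C}q^{-1}q'\rho^C=-2i\rho\big[\mathcal E(a+\tau)-\mathcal E(\tau)-\mathcal E(a)+O(t^{-1})\big].
$$

Since $\mathcal E(a+\tau)-\mathcal E(\tau)=\vartheta_4'(a)/\vartheta_4(a)$, the main term in the brackets equals
$$
-\frac{d}{da}\log\mathrm{sn}(2Ka)=-2K\,\frac{\mathrm{cn\,dn}}{\mathrm{sn}}(2Ka).
$$
The function $\mathrm{cn\,dn}/\mathrm{sn}$ is odd, has period $2K$, and changes sign under a shift by $iK'=2K\tau$. So its value at $2Ka$ equals its value at $4K\zeta-2K\Theta$. Together with $U(-2^{1/3}x)=-2^{-1/3}q^{-1}q'$, this gives (2.15). ∎
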